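\documentclass{article}
\usepackage[left=3.1cm,right=3.1cm,bottom=4cm]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm,bm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\R{\mathbb R}
\newcommand\M{\mathrm M}
\newcommand\I{\mathcal I}
\newcommand\x{{\bm x}}
\newcommand\y{{\bm y}}
\newcommand\z{{\bm z}}
\newcommand\e{{\bm e}}
\newcommand\dd{\mathop{}\!\mathrm d}
\DeclareMathOperator\var{Var}
\DeclareMathOperator\Div{div}

\title{A short proof of the sharp variation bound\\
for maximal functions of radial sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Carneiro and Weigt showed that a maximal operator of convolution type, with
radial decreasing kernel, increases the variation of a radial characteristic
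function on $\R^d$ by a factor of order at most $\sqrt d\log d$, and that this
order is attained. We give a short, self-contained proof. The longest part of
their argument, a two-sided estimate for the maximal function of the unit ball,
is replaced by two inclusions of sets and the evaluation of one average. The
constants are explicit. They show that the optimal factor is
$\sqrt{d/(8\pi)}\,\log d+O(\sqrt d)$, and that the ball is an extremizer in high
dimensions.
\end{abstract}

\section{Introduction}

For $f\in L^1_{\rm loc}(\R^d)$ consider the centered Hardy-Littlewood maximal
function
\[
\M f(\x)=\sup_{r>0}\frac1{|B_r|}\int_{B(\x,r)}|f(\y)|\dd\y .
\]
Kinnunen \cite{Ki} proved that $\M$ is bounded on $W^{1,p}(\R^d)$ when $p>1$,
and Haj\l asz and Onninen \cite{HO} asked for a gradient bound at $p=1$.
Kurka \cite{Ku} obtained it on the line. Recent preprints obtain it in the plane
\cite{OA} and in every dimension \cite{Lo}. Our concern is how the constant in
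such a bound depends on the dimension and on the averaging kernel.

By a \emph{kernel} we mean a radial decreasing function $\varphi\geq0$ with
integral $1$. As in \cite{CS,CW}, put $\varphi_t=t^{-d}\varphi(\cdot/t)$ and
$\M_\varphi f=\sup_{t>0}|f|*\varphi_t$. The layer cake formula provides a
probability measure $\mu$ on $(0,\infty)$ such that
\begin{equation}\label{mixture}
\varphi_t=\int_0^\infty\frac{\chi_{B_{tr}}}{|B_{tr}|}\dd\mu(r)
\qquad\text{almost everywhere.}
\end{equation}
In particular $\M_\varphi f\leq\M f$.

We reprove all three theorems of Carneiro and Weigt \cite{CW}, together with
their corollaries. The main result is Theorem \ref{radial}, and the main
simplification is in Theorem \ref{ball}, on which it rests. Beyond calculus we
use only basic facts on functions of bounded variation.

\subsection{The one-dimensional setting}

On the line, $\var(f)$ is the supremum of $\sum_i|f(x_i)-f(x_{i-1})|$ over finite
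increasing sequences. The following is \cite[Theorem 1.2]{CW}. For the operator
$\M$ it is due to Bilz and Weigt \cite{BW}.

\begin{theorem}\label{line}
If $\varphi$ is a kernel and $f$ is a characteristic function on $\R$, then
$\var(\M_\varphi f)\leq\var(f)$.
\end{theorem}

The original proof is already short. Section \ref{sec:line} condenses it, for
completeness, and claims no new idea.

\subsection{The higher dimensional setting}

For $d\geq2$ and $f\in L^1_{\rm loc}(\R^d)$ let
\[
\var(f)=\sup\Big\{\int_{\R^d}f\Div\bm\psi\ :\
\bm\psi\in C^1_c(\R^d,\R^d),\ |\bm\psi|\leq1\Big\}.
\]
With $\omega_d$ the volume of the unit ball, our estimates involve the ratio
$\kappa=\kappa_d=\omega_{d-1}/\omega_d$. Since
$1/\kappa_d=\int_{-1}^1(1-s^2)^{(d-1)/2}\dd s$ decreases with $d$, and
$\kappa_{d-1}\kappa_d=d/(2\pi)$, we have
\begin{equation}\label{kappa}
\frac d{2\pi}\leq\kappa^2\leq\frac{d+1}{2\pi}.
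\end{equation}
We begin with an explicit form of \cite[Theorem 1.4]{CW}.

\begin{theorem}\label{ball}
Let $d\geq2$, $x=|\x|>1$ and $m=x^2/\sqrt{x^2-1}$. Then
\begin{equation}\label{twosided}
\frac\kappa{d+1}\Big(\frac1{m^2}+\frac2d\Big)^{-1/2}
\leq x^d\,\M\chi_{B_1}(\x)\leq\min\Big\{1,\frac{\kappa m}d\Big\}.
\end{equation}
Consequently, with absolute implicit constants,
\begin{equation}\label{asymptotic}
\M\chi_{B_1}(\x)\sim x^{-d}\Big(1+\frac{\sqrt d}{x+(x-1)^{-1/2}}\Big)^{-1}.
\end{equation}
\end{theorem}

For $d=1$ the maximal function equals $1/(x+1)$, so \eqref{asymptotic} holds
there too. Integrating \eqref{twosided} gives \cite[Corollaries 1.5 and 1.6]{CW},
now with the leading coefficient.

\begin{corollary}\label{ratio}
For $d\geq2$ the ratio $V_d:=\var(\M\chi_{B_1})/\var(\chi_{B_1})$ satisfies
\begin{equation}\label{Vd}
1+\frac{d-1}{d+1}\cdot\frac\kappa2\log(2d)\leq V_d
\leq1+\sqrt d+\frac\kappa2\log(4d).
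\end{equation}
Thus $V_d\sim\sqrt d\log d$, and $V_d=\sqrt{d/(8\pi)}\,\log d+O(\sqrt d)$.
\end{corollary}

This yields \cite[Corollary 1.7]{CW} in the following form.

\begin{corollary}\label{decreasing}
If $d\geq2$, $\varphi$ is a kernel and $f\in L^1_{\rm loc}(\R^d)$ is non-negative
and radial decreasing, then $\var(\M_\varphi f)\leq V_d\var(f)$.
\end{corollary}

The main result is \cite[Theorem 1.8]{CW}, with an explicit constant.

\begin{theorem}\label{radial}
If $d\geq2$, $\varphi$ is a kernel and $f$ is a radial characteristic function
on $\R^d$, then
\[
\var(\M_\varphi f)\leq C_d\var(f),\qquad
C_d=\max\{V_d,\ 2+2\pi\kappa\}\sim\sqrt d\log d .
\]
\end{theorem}

The order of $C_d$ is optimal, since no constant below $V_d$ works for the ball
and the operator $\M$. For $d\geq10^6$, \eqref{kappa} and \eqref{Vd} give
$V_d\geq1+7\kappa\geq2+2\pi\kappa$. In these dimensions the best constant is
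therefore exactly $V_d$.

Let us compare the proofs. In \cite[Section 4]{CW}, estimate \eqref{asymptotic}
is reached by optimizing over the radius. This takes eight lemmas, covering the
size and stability of cap volumes, two auxiliary maximal functions and a
perturbation analysis of the critical point equation. Here there is no
optimization. The tangent cone from $\x$ to $B_1$ bounds all averages at once by
$\kappa m\,x^{-d}/d$. They are also at most $x^{-d}$, a bound due to Aldaz and
P\'erez L\'azaro \cite[Lemma 2.1]{AP1}. We recover it by their idea of enclosing
the intersection of two balls in a third. Comparisons with cones are a standard
tool in high dimensions; see for instance \cite{AP2}. The point of our proof is
that the single radius $\sqrt{x^2-1}$, which appears in \cite{CW} as a critical
point, attains the smaller of these two bounds up to an absolute factor, for all
$x$ and $d$.

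For Theorem \ref{radial} we keep the geometric plan of \cite[Section 3]{CW}:
one-sided derivative bounds on the two halves of each gap in the support, and
comparison with a ball near infinity. We derive the one-sided bounds from one
formula and combine them into one monotonicity statement, which passes directly
to averages and suprema. Signed maximal operators, Riemann sums and the
approximation lemma at the origin used in \cite{CW} are then unnecessary.

\subsection{Notation}

Bold letters are vectors. We write $\e=(1,0,\dots,0)$ and
$\y=(y_1,\z)\in\R\times\R^{d-1}$. Balls are open, $B_r=B(\bm0,r)$, and
$\sigma=d\,\omega_d$ is the area of the unit sphere. Monotonicity is not assumed
strict. The relation $A\sim B$ means that $A/B$ lies between two positive
absolute constants. For $d\geq2$ and $G\geq0$ we set
\[
\I(G)=(d-1)\int_{\R^d}\frac{G(\x)}{|\x|}\dd\x .
\]
Two standard formulas for the variation of radial functions are proved in
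Appendix \ref{app}.

\section{Proof of Theorem \ref{line}}\label{sec:line}

\subsection{Preliminaries}

Assume $\var(f)<\infty$ and let $u=\M_\varphi f$, so that $0\leq u\leq1$.
Correcting the removable discontinuities of $f$ does not change $u$ or increase
$\var(f)$. Then $f$ vanishes on finitely many open intervals with disjoint
closures, which we call gaps, and $f=u=1$ outside these closures. Moreover
$\var(f)$ is the number of finite endpoints of gaps.

On the closure of a gap that is a half-line, each $f*\varphi_t$ decreases away
from the endpoint, and hence so does $u$. Such a gap contributes at most $1$ to
$\var(u)$, including the jump at its endpoint. It remains to show that a bounded
gap contributes at most $2$.

\subsection{The local bound}

Normalize the gap to be $(-1,1)$, and put $p(x)=(1+x)u(x)$ and $q(x)=(1-x)u(x)$.
For $-1<x\leq1$, the substitution $t=s(1+x)$ gives
\[
p(x)=\sup_{s>0}\frac1s\int_{|y|\geq1}f(y)\,
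\varphi\Big(\frac{|x-y|}{s(1+x)}\Big)\dd y .
\]
For $|y|\geq1$ the quotient $|x-y|/(1+x)$ decreases on $(-1,1]$. Thus $p$
increases on $[-1,1]$, and by symmetry $q$ decreases there. Since $u=(p+q)/2$,
the variation of $u$ on $[-1,1]$ is at most $(p(1)+q(-1))/2=u(1)+u(-1)$. Adding
the jumps $1-u(1)$ and $1-u(-1)$ gives $2$. \qed

\section{Proof of Theorem \ref{radial}}

\subsection{Setup}

Assume $0<\var(f)<\infty$, the other cases being trivial. By Lemma
\ref{polar}(i), the radial profile of $f$ has locally bounded variation on
$(0,\infty)$. After a change on a null set it is therefore a step function,
whose set of jumps $J$ is locally finite in $(0,\infty)$, and
\begin{equation}\label{varf}
\var(f)=\sigma\sum_{j\in J}j^{d-1}.
\end{equation}
A \emph{gap} is a component $(a,b)$ of $(0,\infty)\setminus J$ on which the
profile vanishes. We allow $a=0$ or $b=\infty$. On the other components
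$\M_\varphi f=1$. Hence, almost everywhere,
\[
1-\M_\varphi f=\sum_{\text{gaps}}W_{a,b},\qquad
W_{a,b}:=(1-\M_\varphi f)\,\chi_{\{a<|\x|<b\}} .
\]
All partial sums lie in $[0,1]$. Integrating against $\Div\bm\psi$ and using
dominated convergence, we get
\begin{equation}\label{subadd}
\var(\M_\varphi f)\leq\sum_{\text{gaps}}\var(W_{a,b}).
\end{equation}

\subsection{Derivative control}

For $x>0$ let $u(x)=\M_\varphi f(x\e)$, and let $A_r(x)$ be the average of $f$
over $B(x\e,r)$. The chord of this ball parallel to $\e$ at height $\z$ has
endpoints $\y_\pm=(x\pm\sqrt{r^2-|\z|^2},\z)$. By Fubini's theorem along these
chords, $A_r$ is locally absolutely continuous and
\begin{equation}\label{derivative}
A_r'(x)=\frac1{\omega_dr^d}\int_{|\z|<r}\big(f(\y_+)-f(\y_-)\big)\dd\z
\qquad\text{for almost every }x.
\end{equation}
As $0\leq f\leq1$, this gives $|A_r'|\leq\kappa/r$. From
$|\y_\pm|^2=x^2+r^2\pm2x\sqrt{r^2-|\z|^2}$ we also have
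\begin{equation}\label{position}
x-r\leq|\y_-|\leq\sqrt{x^2+r^2}\leq|\y_+|\leq x+r .
\end{equation}

\begin{lemma}\label{monotone}
Let $(a,b)$ be a gap. If $b=\infty$, then $u$ decreases on $(a,\infty)$. If
$b<\infty$, let
\[
c=\frac{a+b}2,\qquad\theta(x)=\kappa\arcsin\frac{|x-c|}{b-c}.
\]
Then $u+\theta$ decreases on $(a,c]$ and increases on $[c,b)$.
\end{lemma}

\begin{proof}
Averages and suprema preserve monotonicity. By \eqref{mixture}, it is thus
enough to prove the lemma with each $A_r$ in place of $u$. If $b=\infty$ and
$x>a$, then $f(\y_+)=0$ by \eqref{position}, so $A_r'(x)\leq0$.

Let $b<\infty$ and $\rho(x)=\sqrt{(x-a)(b-x)}$. Then $\theta'=-\kappa/\rho$ on
$(a,c)$ and $\theta'=\kappa/\rho$ on $(c,b)$. There are three cases.
\begin{itemize}
\item If $r\geq\rho(x)$, then $|A_r'(x)|\leq\kappa/r\leq|\theta'(x)|$.
\item If $r<\rho(x)$ and $x<c$, then $r<b-x$. By \eqref{position},
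$a<|\y_+|<b$, so $A_r'(x)\leq0$.
\item If $r<\rho(x)$ and $x>c$, then $r<x-a$ and $r^2<b^2-x^2$. By
\eqref{position}, $a<|\y_-|<b$, so $A_r'(x)\geq0$.
\end{itemize}
Hence $(A_r+\theta)'\leq0$ almost everywhere on $(a,c)$, and
$(A_r+\theta)'\geq0$ almost everywhere on $(c,b)$.
\end{proof}

Formula \eqref{derivative} is valid for every locally integrable $f$. Since
$|\y_-|\leq|\y_+|$, it also shows that $\M_\varphi$ maps non-negative radial
decreasing functions to radial decreasing functions. In particular Lemma
\ref{polar}(ii) applies to $\M\chi_{B_a}$, and by scaling
\begin{equation}\label{scaling}
\I(\M\chi_{B_a})=\var(\M\chi_{B_a})=V_d\,\sigma a^{d-1}=V_d\,\I(\chi_{B_a}).
\end{equation}

\subsection{Conclusion of the proof}

\subsubsection{The bounded gaps}

Let $v=u$ on $(a,b)$ and $v(a)=v(b)=1$. Since $u\leq1$, Lemma \ref{monotone}
shows that $v+\theta$ is monotone on $[a,c]$ and on $[c,b]$. Its values lie in
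$[0,1+\pi\kappa/2]$, so its variation is at most $2+\pi\kappa$. The variation of
$\theta$ is $\pi\kappa$, so that of $v$ is at most $2+2\pi\kappa$. The profile of
$W_{a,b}$ is $1-v$, extended by zero outside $[a,b]$. Lemma \ref{polar}(i) gives
\begin{equation}\label{bounded}
\var(W_{a,b})\leq(2+2\pi\kappa)\,\sigma b^{d-1}.
\end{equation}

\subsubsection{The unbounded gap}

If $(a,\infty)$ is a gap, then $G=1-W_{a,\infty}$ is radial decreasing by Lemma
\ref{monotone}. Almost everywhere $f\leq\chi_{B_a}$, and hence
$G\leq\M\chi_{B_a}$. By Lemma \ref{polar}(ii) and \eqref{scaling},
\begin{equation}\label{unbounded}
\var(W_{a,\infty})=\var(G)=\I(G)\leq V_d\,\sigma a^{d-1}.
\end{equation}

\subsubsection{Summation}

The right endpoints of the bounded gaps and the left endpoint of the unbounded
gap, if there is one, are distinct elements of $J$. Inserting \eqref{bounded} and
\eqref{unbounded} into \eqref{subadd} and comparing with \eqref{varf} gives
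$\var(\M_\varphi f)\leq C_d\var(f)$. The order of $C_d$ follows from
\eqref{kappa} and Corollary \ref{ratio}, which is proved below. \qed

\section{Asymptotics for the unit ball}

We now prove Theorem \ref{ball}. Take $\x=x\e$ and put
\[
\x^*=\e/x,\qquad R=\sqrt{x^2-1},\qquad\text{so that}\quad m=R+1/R .
\]

\subsection{The upper bound}

Expanding the squares gives the classical identity for inverse points,
\[
|\y-\x|^2-x^2|\y-\x^*|^2=(x^2-1)(1-|\y|^2).
\]
Thus every $\y=(y_1,\z)\in B_1$ satisfies
\begin{equation}\label{inversion}
|\z|\leq|\y-\x^*|<|\y-\x|/x .
\end{equation}
This has two consequences. First, $B_1\cap B(\x,r)\subset B(\x^*,r/x)$ for every
$r>0$. Therefore $\M\chi_{B_1}(\x)\leq x^{-d}$.

Second, since $y_1<x$, the ball $B_1$ lies in the cone with vertex $\x$ whose
directions form the spherical cap
\[
\Gamma=\big\{(-\sqrt{1-|\bm w|^2},\bm w)\ :\ |\bm w|<1/x\big\}.
\]
This cone fills the same proportion of every ball centered at $\x$, namely the
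area of $\Gamma$ divided by $d\,\omega_d$. Therefore
\[
\M\chi_{B_1}(\x)
\leq\frac1{d\,\omega_d}\int_{|\bm w|<1/x}\frac{\dd\bm w}{\sqrt{1-|\bm w|^2}}
\leq\frac\kappa d\cdot\frac{x^{1-d}}{\sqrt{1-x^{-2}}}
=\frac{\kappa m}d\,x^{-d}.
\]

\subsection{The lower bound}

We average over $B(\x,R)$. Let $h=R/x$ and
\[
\ell(t)=\sqrt{1-t^2}+\sqrt{R^2-t^2}-x,\qquad0\leq t\leq h .
\]
This function decreases to $\ell(h)=1/x+R^2/x-x=0$. For $|\z|<h$, the set
$B_1\cap B(\x,R)$ contains the segment of points $(y_1,\z)$ with
$x-\sqrt{R^2-|\z|^2}<y_1<\sqrt{1-|\z|^2}$, whose length is $\ell(|\z|)$. Using
polar coordinates and integrating by parts,
\[
|B_1\cap B(\x,R)|\geq\int_{|\z|<h}\ell(|\z|)\dd\z
=\omega_{d-1}\int_0^h
\Big(\frac{t^d}{\sqrt{1-t^2}}+\frac{t^d}{\sqrt{R^2-t^2}}\Big)\dd t .
\]
Divide by $\omega_dR^d$ and substitute $t=hs$. As $h^{-2}=1+R^{-2}$ and
$R^2h^{-2}=1+R^2$, we obtain
\begin{align*}
x^d\,\M\chi_{B_1}(\x)
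&\geq\kappa\int_0^1\Big(\frac R{\sqrt{1+R^2(1-s^2)}}
+\frac{R^{-1}}{\sqrt{1+R^{-2}(1-s^2)}}\Big)s^d\dd s\\
&\geq\kappa\int_0^1\frac{s^d\dd s}{\sqrt{m^{-2}+1-s^2}} .
\end{align*}
In the second step we replaced $R^{\pm2}$ by the larger number $m^2$ in the
denominators. The mean of $1-s^2$ for the probability measure $(d+1)s^d\dd s$ on
$[0,1]$ is $2/(d+3)\leq2/d$. Jensen's inequality for the convex decreasing
function $w\mapsto(m^{-2}+w)^{-1/2}$ now gives the lower bound in
\eqref{twosided}.

\subsection{Conclusion: proof of Theorem \ref{ball}}

By \eqref{kappa}, both bounds in \eqref{twosided} are comparable to
$\min\{1,m/\sqrt d\}\sim(1+\sqrt d/m)^{-1}$. Moreover
\[
\max\big\{x,\ (2(x-1))^{-1/2}\big\}\leq\frac{x^2}{\sqrt{x^2-1}}
=R+\frac1R\leq x+(x-1)^{-1/2}.
\]
Thus $m\sim x+(x-1)^{-1/2}$, and \eqref{asymptotic} follows. \qed

\section{Proof of Corollary \ref{ratio}}

By \eqref{scaling},
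\[
V_d=\frac{\I(\M\chi_{B_1})}\sigma
=1+(d-1)\int_1^\infty x^d\,\M\chi_{B_1}(x\e)\,\frac{\dd x}{x^2}.
\]
The upper bound in \eqref{twosided} gives
\[
V_d-1\leq\kappa\int_1^{\sqrt d}\frac{\dd x}{\sqrt{x^2-1}}
+d\int_{\sqrt d}^\infty\frac{\dd x}{x^2}
\leq\kappa\log(2\sqrt d)+\sqrt d .
\]
The lower bound, with $m\geq x$ and the substitution $s=1/x$, gives
\[
\frac{d+1}{d-1}\,(V_d-1)\geq\kappa\int_0^1\frac{\dd s}{\sqrt{s^2+2/d}}
=\kappa\operatorname{arsinh}\sqrt{d/2}\geq\kappa\log\sqrt{2d}.
\]
This is \eqref{Vd}. The remaining assertions follow from \eqref{kappa}. \qed

\section{Proof of Corollary \ref{decreasing}}

Assume $\var(f)<\infty$. Subtracting the limit of $f$ at infinity lowers $f$ and
$\M_\varphi f$ by the same constant, so we may take this limit to be $0$. The
sets $\{f>t\}$ with $t>0$ are then centered balls, up to null sets, and
$\M_\varphi f\leq\M f\leq\int_0^\infty\M\chi_{\{f>t\}}\dd t$. By Tonelli's
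theorem, \eqref{scaling} and Lemma \ref{polar}(ii),
\[
\I(\M_\varphi f)\leq V_d\int_0^\infty\I(\chi_{\{f>t\}})\dd t
=V_d\,\I(f)=V_d\var(f)<\infty .
\]
We saw after Lemma \ref{monotone} that $\M_\varphi f$ is radial decreasing. By
Lemma \ref{polar}(ii), the left-hand side is therefore $\var(\M_\varphi f)$. \qed

\appendix
\section{Variation of radial functions}\label{app}

We use the coarea formula \cite[Theorem 3.40]{AFP}: for
$G\in L^1_{\rm loc}(\R^d)$ one has $\var(G)=\int_\R\var(\chi_{\{G>t\}})\dd t$.

\begin{lemma}\label{polar}
Let $d\geq2$ and let $G(\x)=g(|\x|)$ be measurable.
\begin{enumerate}
\item[(i)] If $G$ is bounded, then
\[
\var(G)=\sigma\int_{(0,\infty)}r^{d-1}\dd|\mathrm Dg|(r),
\]
where the right-hand side is read as $\infty$ if
$g\notin\mathrm{BV}_{\rm loc}(0,\infty)$.
\item[(ii)] Let $G\geq0$ be radial decreasing. If $G$ is locally integrable and
tends to $0$ at infinity, and in particular if $\I(G)<\infty$, then
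$\var(G)=\I(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For a test field $\bm\psi$ with $|\bm\psi|\leq1$, let
$\Psi(r)=\int_{B_r}\Div\bm\psi$. Then $\Psi$ is $C^1$ and
\[
\int_{\R^d}G\Div\bm\psi=\int_0^\infty g\,\Psi' .
\]
By the divergence theorem, $|\Psi(r)|\leq\sigma r^{d-1}$ and $\Psi$ vanishes for
large $r$. Integrate by parts on $(\varepsilon,\infty)$ and let
$\varepsilon\to0$. The boundary term tends to $0$ because $g$ is bounded, and we
obtain the inequality $\leq$.

Conversely, every $\Psi\in C^1_c(0,\infty)$ with $|\Psi(r)|\leq\sigma r^{d-1}$
arises from a test field, namely
$\bm\psi(\x)=\Psi(|\x|)\,\x/(\sigma|\x|^d)$. Taking the supremum over these
$\Psi$ gives the inequality $\geq$, by the dual description of the total
variation of a measure.

(ii) For $G=\chi_{B_a}$ both sides equal $\sigma a^{d-1}$. The general case
follows by integrating over the level sets, with the coarea formula on the left
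and Tonelli's theorem on the right.
\end{proof}

\end{document}
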